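\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\s{\mathfrak s}
\def\spinc{spin$^c$}

\begin{document}

\title{Lefschetz pencils with few negative critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented $4$--manifold has a Lefschetz pencil exactly when it is
symplectic. We determine what happens when some critical points are allowed
the wrong orientation. A \spinc\ structure and some multiple of a given class
of positive square come from such a pencil if and only if the Seiberg--Witten
moduli space has negative expected dimension and the adjunction inequality
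fails on a multiple of the class. The number of negative critical points is
then minus that dimension. It follows that every indefinite $4$--manifold with
$b_2\ge 3$ has a pencil with at most two negative critical points, and we find
the least number in each case. The criterion also produces pencils on definite
manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pencil} on an oriented $4$--manifold is a map to $S^2$, defined off a
nonempty finite set of \emph{base points}, which looks like $[z_1:z_2]$ near a
base point and like $z_1^2+z_2^2$ near a critical point. The charts at base
points must preserve orientation. The chart at a critical point need not, and
the point is called \emph{positive} or \emph{negative} accordingly. Thus our
pencils are the achiral Lefschetz pencils of \cite[Section~8.4]{GS} with all
base points positive.

Negative critical points are what separates such a pencil from a symplectic
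structure. We ask how few of them a given manifold needs, and more generally
which homotopical data can be realized by a pencil.

Let $X$ be a closed, connected, oriented, smooth $4$--manifold. A pencil $f$
determines a \spinc\ structure $\s_f$. For any \spinc\ structure $\s$ put
\[
 d(\s)=\tfrac14\bigl(c_1(\s)^2-2\chi(X)-3\sigma(X)\bigr).
\]
Call a closed, connected, oriented, smoothly embedded surface $F\subset X$
\emph{slack} for $\s$ if $F\cdot F>0$ and $F$ violates the adjunction
inequality:
\begin{equation}\label{E:slack}
 2g(F)-2<F\cdot F-\langle c_1(\s),F\rangle .
\end{equation}

\begin{theorem}[Existence]\label{T:Existence}
Suppose that $d(\s)<0$ and that $F$ is slack for $\s$. Then $X$ has a pencil
$f$ with $\s_f=\s$, with fiber in a positive multiple of $[F]$, and with
exactly $-d(\s)$ negative critical points.
\end{theorem}

\begin{theorem}[Necessity]\label{T:Necessity}
Suppose that $f$ is a pencil on $X$ with fiber $F$ and with $q\ge1$ negative
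critical points. Then $d(\s_f)=-q$, and $3[F]$ is represented by a surface
which is slack for $\s_f$.
\end{theorem}

These two statements complement the following known theorem.

\begin{theorem}[Donaldson \cite{Do99}, Gompf \cite{GS}]\label{T:DG}
$X$ has a pencil without negative critical points if and only if $X$ has a
symplectic form inducing its orientation.
\end{theorem}

Together the three theorems give a necessary and sufficient condition for $X$
to have a pencil with any prescribed number of negative critical points. For
most manifolds the condition reduces to a parity.

\begin{theorem}[Indefinite manifolds]\label{T:Indefinite}
Suppose that the intersection form of $X$ is indefinite and that $b_2\ge3$. For
$q\ge1$, there is a pencil on $X$ with exactly $q$ negative critical points if
and only if
\[
 q\equiv 1-b_1+b_2^+ \pmod 2 .
\]
Hence the least number of negative critical points is $0$ if $X$ is
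symplectic, and otherwise is $1$ or $2$ according as $1-b_1+b_2^+$ is odd or
even. When $b_2=2$, the stated equivalence holds for all sufficiently large
$q$.
\end{theorem}

\begin{theorem}[Definite manifolds]\label{T:Definite}
Suppose that $X$ is positive definite, contains an embedded sphere of square
$1$, and has $b_1\le b_2$. Then $X$ has a pencil with exactly $1-b_1+b_2$
negative critical points. Consequently $Y\#\CP^2$ has a pencil for every
closed, oriented, simply connected $4$--manifold $Y$.
\end{theorem}

\begin{remark}
Gompf and Stipsicz \cite[Theorem~8.4.13]{GS} proved that on a positive definite
manifold there are at most $1-b_1+b_2$ negative critical points. So
Theorem~\ref{T:Definite} attains their bound. Its hypothesis $b_1\le b_2$ is
necessary unless $X$ is symplectic.
\end{remark}

The existence problem for achiral Lefschetz structures goes back to Harer
\cite{Ha}, who found them, over the disk, on every handlebody with handles of
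index at most two. Etnyre and Fuller \cite{EF} asked which closed manifolds
carry them, and obtained a fibration over $S^2$ on any $X$ after surgery on a
circle. For simply connected $Y$ this gives fibrations on $Y\#(S^2\times S^2)$
and $Y\#\CP^2\#\overline{\CP}{}^2$, with no bound on the number of negative
critical points. They record the Gompf--Stipsicz inequality as the only known
obstruction. For recent uses and discussion of that inequality see
\cite{Hy,Ya}. If circles of indefinite folds are also allowed, there is no
need to change the manifold \cite{ADK,GK07,GK}. Our pencils live on $X$ itself
and have no folds.

The method has a precedent in Gay and Kirby's treatment of indefinite Morse
$2$--functions \cite{GK}, where a map to a surface is improved by enlarging its
fibers along arcs. This is done there in two ways. Tubes along arcs connect the
fibers, after which the extremal handles can be cancelled. Then, over a disk,
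each attaching circle is laid in a fiber by raising the genus once for every
crossing. We make two analogous moves. In \cite{GK} the added genus is bounded by
indefinite folds, and our task is to pay for it in some other way.

The first move is paid for by \eqref{E:slack}. A fiber of a pencil satisfies
the adjunction equality, so the failure of the inequality measures how many
tubes we may add to $F$. Passing to a multiple of $[F]$ increases this
allowance without increasing the number of tubes needed. In
Section~\ref{S:Surfaces} we use the tubes to remove all $3$-- and $4$--handles
from the complement $W$ of a neighborhood of the surface.

The neighborhood has an obvious pencil, which induces an open book on
$\partial W$. In Section~\ref{S:Disk} we lay the attaching circles of $W$ in
fibers, and obtain a Lefschetz fibration of $W$ over the disk with exactly
$-d(\s)$ negative critical points. Here the meridian of one tube is used a
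second time. It bounds a disk whose removal makes the boundary overtwisted, and
this provides enough flexibility to match the two contact structures on
$\partial W$. By Giroux's theorem the two open books then agree after positive
stabilizations.

It remains to stabilize the outside without creating a fold. We show in
Section~\ref{S:Hole} that doubling the degree of a pencil produces a positive
stabilization along any prescribed arc. The local model is a pencil of conics,
worked out in Section~\ref{S:Example}. Section~\ref{S:Main} assembles the
proofs.

Several ingredients are borrowed. Splitting $X$ along the boundary of a
neighborhood of a surface, tubing the surface to simplify the complement, and
choosing its genus by the adjunction formula are from \cite{GK04,GK07}.
Matching open books by the theorems of Eliashberg and Giroux, after adjusting
rotation numbers, is from \cite{EF}. The flexibility that comes with an
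overtwisted concave boundary is the theme of \cite{EM}. Degree doubling is due
to Donaldson and was developed in \cite{Sm,AK,Ba}. What we add is the use of
doubling to realize a prescribed stabilization, and the exact count that this
makes possible.

\begin{remark}
Some questions remain. We do not decide whether every exotic
$\#_n\CP^2$, should one exist, has a pencil. Our theorems say that it does if
and only if it is symplectic or contains a slack surface for some $\s$ with
$c_1(\s)^2\le5n$. For indefinite manifolds with $b_2=2$, the least number of
negative critical points is likewise reduced to a question about genus, but
not computed. Manifolds with $b_2^+=0$ have no pencils in our sense.
\end{remark}

\section{Definitions and basic results}

We identify $S^2$ with $\CP^1=\C\cup\{\infty\}$. Local coordinates on the
target always preserve orientation. We allow several critical points to share a
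critical value, since a small perturbation separates them.

A \emph{fiber} of a pencil is the closure of a regular level set, oriented so
that fiber and base together give the orientation of $X$. It is a closed
connected surface $F$ through all the base points, and $F\cdot F$ is the number
of base points. For any closed connected oriented surface $F\subset X$ we put
\[
 \delta_\s(F)=\tfrac12\bigl(\chi(F)+F\cdot F-\langle c_1(\s),F\rangle\bigr).
\]
This is an integer, and \eqref{E:slack} says that it is positive.

Away from the base points and critical points, $TX\cong\ker df\oplus f^*TS^2$
is a sum of oriented plane bundles. This gives an almost complex structure
$J_f$, well defined up to homotopy. Near base points and positive critical
points $f$ is holomorphic, so $J_f$ extends over them. The \spinc\ structure of
$J_f$ extends uniquely over the negative critical points, and this extension is
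$\s_f$.

Recall that a nowhere zero section of the positive spinor bundle $S^+$
determines an almost complex structure, and that every almost complex structure
arises in this way from its own \spinc\ structure. Recall also that the Euler
number of $S^+$ on $X$ is $d(\s)$.

\begin{lemma}\label{L:Index}
The section of $S^+$ given by $J_f$ has index $-1$ at each negative critical
point. Hence a pencil has exactly $-d(\s_f)$ negative critical points. Its
fiber satisfies $\delta_{\s_f}(F)=0$.
\end{lemma}

\begin{proof}
The index depends only on the local model. There is a torus fibration
$S^4\to S^2$ with one critical point of each sign \cite[Section~8.4]{GS}, and
$d=-1$ on $S^4$. So the index is $-1$. The last statement is the adjunction
formula for the $J_f$--holomorphic surface $F$.
\end{proof}

\begin{definition}\label{D:Convex}
A \emph{convex fibration} is a map $h$ from a compact oriented $4$--manifold
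with corners $W$ to a disk $D$ with the following properties. Its critical
points are interior and have the Lefschetz model, of either sign. The boundary
splits as $\partial_vW\cup\partial_hW$, where $h$ restricts to a bundle
$\partial_vW\to\partial D$ with connected fiber $P$, and to a bundle
$\partial_hW\to D$ with fiber $\partial P\neq\emptyset$.
\end{definition}

A convex fibration has a \spinc\ structure $\s_h$, defined as above, and
induces an open book on $\partial W$ with page $P$. The manifold $W$ is built
from $P\times D$ by attaching one \emph{Lefschetz handle} along each vanishing
cycle. The framing is the page framing minus one at a positive point, and plus
one at a negative point.

To \emph{stabilize} along a properly embedded arc $\alpha\subset P$, attach a
band to $P$ at the ends of $\alpha$, and then attach a Lefschetz handle along
the union of $\alpha$ and the core of the band. The two new handles cancel, so
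$W$ and $\s_h$ do not change. The open book changes by plumbing a Hopf band
along $\alpha$, positive or negative according to the sign of the new critical
point. See \cite[Section~2]{EF}.

We use the following results from contact topology. All $3$--manifolds are
closed, connected and oriented. For a general account see \cite{Et}.

\begin{theorem}\label{T:Contact}\leavevmode
\begin{enumerate}
\item \emph{(Giroux \cite{Gi}; see also \cite{BHH,LV}.)} An open book supports
a contact structure, unique up to isotopy. Two open books supporting isotopic
contact structures become isotopic after positive stabilizations. A negatively
stabilized open book supports an overtwisted structure.
\item \emph{(Eliashberg \cite{El}.)} Overtwisted contact structures which are
homotopic as oriented plane fields are isotopic.
\item \emph{(\cite{Et,EF,Go}.)} On the boundary of a convex fibration $h$, the
supported contact structure is homotopic to the complex tangencies of $J_h$. A
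nonseparating curve on a page can be made Legendrian, with contact framing
equal to page framing. Any Legendrian link lies in this way on a page after
positive stabilizations. Attaching positive Lefschetz handles along it gives an
open book supporting the result of Legendrian surgery, and the relative Chern
number of $J_h$ on each handle is the rotation number of its attaching circle.
\item \emph{(Ding--Geiges \cite{DG}.)} Contact $(+1)$--surgery on a Legendrian
knot is undone by Legendrian surgery on the core of the new solid torus.
\end{enumerate}
\end{theorem}

The next fact is also well known.

\begin{lemma}\label{L:PlusOne}
Let $K$ be a Legendrian stabilization of a Legendrian knot $K_0$. Then contact
$(+1)$--surgery on $K$ gives an overtwisted contact structure.
\end{lemma}

\begin{proof}
Perform the stabilization and the surgery inside a standard neighborhood of
$K_0$. The surgery slope is the contact framing of $K_0$. A Legendrian divide
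on the boundary of the neighborhood has this slope, and its contact framing is
the framing given by that torus. After the surgery it therefore bounds a disk
and has Thurston--Bennequin number $0$.
\end{proof}

Our pencils will be built from the outside in, so we need a name for the
unfinished object.

\begin{definition}\label{D:Hole}
A \emph{pencil with a hole} on $X$ is a triple $(W,D,f)$. Here $W\subset X$ is
a compact codimension zero submanifold with corners and $D\subset S^2$ is a
smooth disk. The map $f$ is defined on a neighborhood of
$X\setminus\operatorname{int}W$, except at a nonempty finite set of base points
outside $W$. We require:
\begin{enumerate}
\item Near $\partial W$ the map $f$ is a submersion, sends points of $W$ into
$D$, and satisfies the boundary conditions of Definition~\ref{D:Convex}.
\item All critical points are positive, and no critical value lies in $D$.
\end{enumerate}
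\end{definition}

The fiber over a point of $\partial D$ splits as $F=P\cup Q$, where $P$ is a
page of an open book on $\partial W$ and $Q$ contains the base points. After
blowing up the base points, the part of $X\setminus\operatorname{int}W$ over
the interior of $D$ is a trivial bundle with fiber $Q$.

The open book determines $f$ near $\partial W$ up to diffeomorphism. So if $W$
has a convex fibration inducing an isotopic open book, the two maps fit
together to give a pencil on $X$. We call this \emph{filling the hole}.

\begin{example}\label{X:Basic}
Let $F\subset X$ be connected with $F\cdot F=b>0$. Identify a tubular
neighborhood with the normal bundle, regarded as a Hermitian line bundle, and
write $w$ for a vector in it. Choose a section $x$ with $b$ simple positive
zeros, such that $|x|$ increases radially from $0$ to $2$ in a small disk about
each zero and equals $2$ elsewhere. Put
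\[
 f=x/w,\qquad N=\{|w|\le\max(1,|x|)\},\qquad W=X\setminus\operatorname{int}N .
\]
With $D$ the unit disk, this is a pencil with a hole. It has fiber $F$ and no
critical points. The page over $1$ is the graph of $x$ over $\{|x|\ge1\}$, and
$Q$ consists of $b$ disks, each containing one base point.
\end{example}

\section{An extended example}\label{S:Example}

This section describes the passage from a pencil of lines to a pencil of
conics, cut off at infinity and pulled back to a surface of any genus. We also
locate one particular vanishing cycle.

Use coordinates $[x:y:w]$ on $\CP^2$. The complement of $[0:0:1]$ is the total
space of $\mathcal O(1)$, with projection to $x/y\in\CP^1$ and norm
$\rho=|w|/(|x|^2+|y|^2)^{1/2}$. Consider the pencil of conics
\[
 \varphi=\frac{x(w-y)}{w(w+x+y)}
 =\frac xw\Bigl(1-\frac{x+2y}{w+x+y}\Bigr).
\]
Its base points are
\[
 [0:1:0],\quad[0:1:-1],\quad[1:0:0],\quad[-2:1:1].
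\]
Its critical points are $[0:1:1]$, $[2:1:-1]$ and $[-1:1:0]$, with values $0$,
$2$ and $\infty$. All seven points project into $\{0,\infty,-1,\pm2\}$.

Let $\Sigma$ be a closed connected Riemann surface, and let
$p\colon\Sigma\to\CP^1$ be holomorphic of degree $b\ge2$. Call $p$
\emph{admissible} if there is exactly one critical point over each critical
value, these points are simple, one critical value is $1$, and the others lie
in $\C\setminus\R$. By the Riemann existence theorem there are admissible maps
of every genus and every degree $b\ge2$. For such a map let $A$ be the
component of $p^{-1}[0,1]$ containing the critical point. It is an arc joining
two points of $p^{-1}(0)$.

Put $L=p^*\mathcal O(1)$. Then $x$ and $y$ are sections of $L$ with $p=x/y$,
and $w$, $\rho$ and $\varphi$ make sense on $L$. Fix a smooth function
$\beta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
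$[2,\infty)$. Define on $L$
\begin{equation}\label{E:Phi}
 \Phi=\frac xw\Bigl(1-\beta(\rho/R)\,\frac{x+2y}{w+x+y}\Bigr).
\end{equation}
Thus $\Phi=\varphi$ where $\rho\le R$, and $\Phi=x/w$ where $\rho\ge2R$. For
$R$ large, $\Phi$ has the following four properties.

\begin{enumerate}
\item \emph{There are $4b$ base points, and every critical point is a positive
Lefschetz point.}

The seven special points of $\varphi$ lie over regular values of $p$, so they
lift to base points and positive Lefschetz points. Near a critical point of $p$
set $y=1$ and choose a coordinate $z$ with $x=x_0+z^2$. The line $x=x_0$ misses
the seven points. So $\varphi$ has degree two on it, and its restriction has
two nondegenerate critical points, at which $\partial\varphi/\partial x\neq0$.
These give nondegenerate critical points of the holomorphic function
$\varphi(x_0+z^2,w)$. Take $R$ so large that all the points just listed have
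$\rho<R$.

Where $\rho\ge R$, the bracket $u$ in \eqref{E:Phi} satisfies $u=1+O(1/R)$, and
its derivative along a fiber of $L$ is $O(1/R)/|w|$. So if $x\neq0$, the
derivative of $\log\Phi$ along the fiber is a small relative perturbation of
$-dw/w$, and is invertible. If $x=0$, then $\Phi$ is a submersion because the
zeros of $x$ are simple.

\item \emph{Exactly one critical point has its value in the interval $(0,1)$.
That value is $\tau_0=1-\sqrt3/2$.}

The critical values $\tau$ on the line $x=x_0$ are the solutions of
\[
 \bigl(\tau(1+x_0)-x_0\bigr)^2=4\tau x_0 .
\]
As a quadratic equation in $x_0$ this has discriminant $16\tau^2(2-\tau)$. So
$\tau\in(0,1)$ forces $x_0$ to be real, and then $x_0=1$ by admissibility. For
$x_0=1$ the solutions are $1\pm\sqrt3/2$. The smaller one is attained at
$w=1+\sqrt3$.

\item \emph{For small $\tau\neq0$, the part of the fiber over $\tau$ lying in
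$\{\rho\le2R\}$ is a copy of $\Sigma$ with $b$ open disks removed.}

The fiber over $0$ in this region consists of the $b$ disks $\{x=0\}$ and the
section $\{w=y\}$, which meets each disk transversely once. Nearby fibers are
obtained by smoothing these nodes.

\item \emph{Trivialize $L$ along $A$ by $y=1$, and let $S$ be the real strip
$\operatorname{int}A\times(1,\infty)$. For $0<\tau<\tau_0$, the set
$S\cap\{\Phi\ge\tau\}$ is a Lefschetz thimble over $[\tau,\tau_0]$. It contains
no base point.}

On $S$ we have $0<\Phi\le x/w$, and $\Phi$ tends to $0$ at the edges of the
strip and at infinity. Where $\rho\ge R$ we saw that
$\partial\Phi/\partial w\neq0$. Where $\rho\le R$,
\[
 \frac{\partial\log\Phi}{\partial x}=\frac1x-\frac1{w+x+1}>0 .
\]
So a critical point of $\Phi|_S$ lies over the point of $A$ where $x=1$. There
$\Phi=(w-1)/(w(w+2))$, whose only critical point with $w>1$ is $1+\sqrt3$. Thus
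$\Phi|_S$ has a single critical point, a nondegenerate maximum, and its
superlevel sets are disks. Near the maximum, $S$ is the real locus in the
coordinates $(z,w)$ with $x=1-z^2$. Hence these disks are thimbles.
\end{enumerate}

\section{Theorems about surfaces and their complements}\label{S:Surfaces}

Fix a \spinc\ structure $\s$ on $X$ and write $\delta=\delta_\s$. We write
$\nu$ for a closed regular neighborhood. A \emph{$2$--handlebody} is a
$4$--manifold built from one $0$--handle and some $1$-- and $2$--handles.

Suppose that an embedded disk $E$ meets a surface $F$ only along $\partial E$,
and is normal to $F$ there. The normal direction to $\partial E$ in $F$ is a
section of the normal bundle of $E$ along $\partial E$. Call its relative Euler
number the \emph{twisting} of $E$. If the twisting is zero then $E$ is a
\emph{compressing disk}, and $F$ can be surgered along it.

\begin{theorem}\label{T:Surface}
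Suppose that $F_0$ is slack for $\s$. Then there are a connected surface $F$ in
a positive multiple of $[F_0]$ and a compressing disk $E$ with nonseparating
boundary, with the following properties. Write $N_E=\nu(F\cup E)$ and
$V=X\setminus\operatorname{int}N_E$.
\begin{enumerate}
\item $\delta(F)=0$ and $F\cdot F\ge2$.
\item $V$ is a $2$--handlebody.
\item Evaluation on $F$ gives an isomorphism $H^2(N_E;\Z)\cong\Z$. A class in
$H^2(X;\Z)$ which vanishes on $V$ and evaluates to zero on $F$ is zero.
\end{enumerate}
\end{theorem}

The proof uses two operations. The first raises $\delta$ and creates no
$1$--handles. The second lowers $\delta$ and removes them.

\begin{lemma}[Doubling a surface]\label{L:DoubleSurface}
Let $F$ be connected with $F\cdot F=b>0$. There is a connected surface
$F'\subset\nu F$ in the class $2[F]$, with $\delta(F')=2\delta(F)$, such that
$\nu F$ is obtained from $\nu F'$ by attaching $2$-- and $3$--handles.
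\end{lemma}

\begin{proof}
Let $F_x$ be the graph of a small normal section $x$ with $b$ simple positive
zeros. Obtain $F'$ by smoothing the $b$ nodes of $F\cup F_x$. Then
$\chi(F')=2\chi(F)-2b$ and $F'\cdot F'=4b$, so $\delta(F')=2\delta(F)$.

The neighborhood $\nu(F\cup F_x)$ is $\nu F'$ with one $2$--handle for the
vanishing disk at each node. Let $Z$ be the union of the segments from $0$ to
$x(z)$, for $z\in F$. It collapses to $F$, so $\nu Z$ is a tubular neighborhood
of $F$. Choose a cell structure on $F$ whose vertices are exactly the zeros of
$x$. Then $Z$ is obtained from $F\cup F_x$ by adding a $2$--cell over each edge
and a $3$--cell over each face. Nothing is added over the vertices. Thickening
these cells gives the remaining handles.
\end{proof}

\begin{lemma}[Tubing; compare \cite{GK07}]\label{L:Tube}
Suppose that $m$ disjoint $1$--handles are attached to $\nu F$ inside $X$,
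where $F$ is connected. Then their union with $\nu F$ has the form
$\nu(F'\cup E_1\cup\dots\cup E_m)$, where $[F']=[F]$,
$\delta(F')=\delta(F)-m$, and the $E_i$ are disjoint compressing disks for $F'$
with nonseparating boundaries.
\end{lemma}

\begin{proof}
Extend the core of each handle to an arc with ends on $F$. Thicken the arc to a
solid tube $I\times D^2$ meeting $F$ in its two end disks, compatibly with the
orientation of $F$. Obtain $F'$ by replacing the end disks by
$I\times\partial D^2$, and let $E_i$ be the middle disk of the $i$th tube. The
union of $F$ and the solid tubes collapses onto the union of $F$ and the arcs.
Starting from the end disks, it also collapses onto $F'\cup\bigcup E_i$. So the
two regular neighborhoods agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Surface}]
Since $X$ is connected, it can be built from $\nu F_0$ with no $0$--handles and
one $4$--handle. Let $m_0$ be the number of $1$--handles. Apply
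Lemma~\ref{L:DoubleSurface} $j\ge1$ times, to get a surface $F_j$ with
$\delta(F_j)=2^j\delta(F_0)$. After reordering handles, $X$ is built from
$\nu F_j$ with no $0$--handles and still only $m_0$ $1$--handles. Choose $j$ so
that $m=\delta(F_j)\ge m_0$, and add cancelling pairs of $1$-- and $2$--handles
until there are exactly $m$ $1$--handles. Note that $m\ge1$.

Apply Lemma~\ref{L:Tube} to all of them. Let $F$ be the resulting surface and
$E=E_m$. Then (1) holds. Also $X$ is built from $N_E$ with handles of index at
least $2$, and turning these upside down gives (2).

Since $\partial E$ is nonseparating, $H_1(N_E)$ is free and $H_2(N_E)=\Z[F]$.
This proves the first statement in (3). Now $N_E$ is also the union of a
$1$--handle and a disk bundle of nonzero Euler number, namely the neighborhood
of the surface with the last tube omitted. So
$H^1(N_E;\Z)\to H^1(\partial N_E;\Z)$ is onto. By the Mayer--Vietoris sequence,
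$H^2(X;\Z)\to H^2(N_E;\Z)\oplus H^2(V;\Z)$ is injective, which proves the
second statement.
\end{proof}

\section{Theorems about convex fibrations over the disk}\label{S:Disk}

In this section we fix:
\begin{enumerate}
\item a \spinc\ structure $\s$ on $X$ with $q=-d(\s)\ge1$;
\item $F$, $E$, $N_E$ and $V$ as in Theorem~\ref{T:Surface};
\item the pencil with a hole $(W,D,f)$ given by Example~\ref{X:Basic} for $F$.
We choose the section $x$ to have length $2$ and to point into $E$ along
$\partial E$. This is possible because $\partial E$ is nonseparating.
\end{enumerate}
Let $\xi$ be the contact structure supported by the open book on $\partial W$.
Note that $V$ is obtained from $W$ by removing a neighborhood of the disk
$E\cap W$.

\begin{theorem}\label{T:Convex}
There is a convex fibration $h$ on $W$ with exactly $q$ negative critical
points, whose open book supports $\xi$, and with $\s_h|_V=\s|_V$.
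\end{theorem}

We first prove a version of Harer's theorem which controls the number of
negative critical points. The point is that one negative stabilization makes
every further handle attachable with a positive critical point.

\begin{lemma}\label{L:Harer}
Let $V$ be any oriented $2$--handlebody, $\mathfrak t$ any \spinc\ structure on
it, and $q\ge1$. Then $V$ has a convex fibration with \spinc\ structure
$\mathfrak t$ and exactly $q$ negative critical points, whose open book
supports an overtwisted contact structure.
\end{lemma}

\begin{proof}
The union $V_1$ of the $0$-- and $1$--handles is a product $P\times D$.
Stabilize this fibration negatively $q$ times. The contact structure $\zeta$ on
$\partial V_1$ is then overtwisted. Since $H^2(V_1;\Z)=0$, we may fix a
trivialization of the determinant line bundle on $V_1$. It trivializes $\zeta$,
and we use it to measure rotation numbers.

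Choose a ball in $\partial V_1$ containing an overtwisted disk, and hence
containing arbitrarily many disjoint parallel ones. Isotope the attaching link
$\Lambda$ of the $2$--handles off the ball and make it Legendrian. Two
operations change a component of $\Lambda$ without changing the smooth link
type. A Legendrian stabilization changes the contact framing and rotation
number by $(-1,\pm1)$. A connected sum with the boundary of an overtwisted disk
changes them by $(+1,\pm1)$. In both cases we can choose the sign. We can
therefore arrange that each handle has framing one less than the contact
framing. We can then change each rotation number by any even integer, keeping
the framings fixed. Throughout, we keep one overtwisted disk disjoint from
$\Lambda$.

By Theorem~\ref{T:Contact}(3), after positive stabilizations all the
$2$--handles become positive Lefschetz handles. This gives a convex fibration
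on $V$ with exactly $q$ negative critical points. Its contact structure comes
from Legendrian surgery on $\Lambda$, so it still contains an overtwisted disk.

The group $H^2(V,V_1;\Z)$ has one generator for each $2$--handle. It maps onto
$H^2(V;\Z)$, so it acts transitively on the \spinc\ structures of $V$. The
extensions of the \spinc\ structure of $V_1$ over a single handle are
distinguished by their relative Chern numbers, and the corresponding generator
changes that number by $2$. The relative Chern numbers are the rotation
numbers. Thus some choice of rotation numbers gives $\mathfrak t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Convex}]
The proof has four steps.
\begin{enumerate}
\item \emph{An overtwisted structure on $\partial V$.} By the choice of $x$,
the knot $K_0=\partial(E\cap W)$ is a nonseparating curve on the page over $1$.
Its page framing is the framing given by $E$, because $E$ is a compressing
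disk. Make $K_0$ Legendrian by Theorem~\ref{T:Contact}(3). Let $K$ be a
Legendrian stabilization of it, and isotope the disk so that its boundary is
$K$. The framing given by the disk is now one more than the contact framing.

Thus $\partial V$ carries the contact structure $\xi_V$ obtained from $\xi$ by
contact $(+1)$--surgery on $K$. It is overtwisted by Lemma~\ref{L:PlusOne}. By
Theorem~\ref{T:Contact}(4), $W$ is obtained from $V$ by attaching a Weinstein
handle along a Legendrian knot $K'\subset(\partial V,\xi_V)$, and this
Legendrian surgery returns $\xi$.

\item \emph{A spinor on $N_E$.} The manifold $N_E$ is the union of the
neighborhood $N$ of $F$ and this Weinstein cobordism from $\partial V$ to
$\partial W$. Each piece has an almost complex structure, and along
$\partial W$ the complex tangencies of both are homotopic to $\xi$. After a
homotopy they combine to give an almost complex structure $J$ on $N_E$, whose
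complex tangencies on $\partial V$ are $\xi_V$. The surface $F$ is
$J$--holomorphic and $\delta_\s(F)=0$, so
\[
 \langle c_1(J),F\rangle=\chi(F)+F\cdot F=\langle c_1(\s),F\rangle .
\]
By Theorem~\ref{T:Surface}(3), the \spinc\ structure of $J$ is $\s|_{N_E}$. So
$J$ comes from a nowhere zero section $\psi$, over $N_E$, of the spinor bundle
$S^+$ of $\s$. The Euler number of $S^+$ on $V$, relative to
$\psi|_{\partial V}$, is therefore $d(\s)=-q$.

\item \emph{Matching the plane fields.} Give $V$ the convex fibration of
Lemma~\ref{L:Harer} for $\s|_V$ and $q$, and let $\xi'_V$ be its overtwisted
contact structure. By Lemma~\ref{L:Index}, the almost complex structure of this
fibration comes from a section $\psi'$ of $S^+|_V$ with $q$ zeros, each of
index $-1$.

The bundle $S^+$ has real rank $4$, and $\partial V$ is a closed connected
$3$--manifold. So nowhere zero sections over $\partial V$ are classified up to
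homotopy by their relative Euler numbers on $V$. Hence $\psi$ and $\psi'$ are
homotopic over $\partial V$, and so are the plane fields $\xi_V$ and $\xi'_V$.
By Theorem~\ref{T:Contact}(2) they are isotopic. After an isotopy supported in
a collar, the open book of the fibration on $V$ supports $\xi_V$.

\item \emph{The last handle.} Stabilize positively until $K'$ lies on a page,
and attach a positive Lefschetz handle along it. By
Theorem~\ref{T:Contact}(3) and step (1), the result is a convex fibration on
$W$ whose open book supports $\xi$. No negative critical point has been added,
and the \spinc\ structure on $V$ is unchanged. \qedhere
\end{enumerate}
\end{proof}

\section{Theorems about pencils with a hole}\label{S:Hole}

In this section $(W,D,f)$ is any pencil with a hole on $X$, with connected
fiber $F=P\cup Q$ and $b\ge2$ base points. We assume that every component of
$Q$ contains a base point.

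\begin{theorem}\label{T:Doubling}\leavevmode
\begin{enumerate}
\item There is a pencil with a hole $(W,D,f')$, with $f'=f$ near $W$, whose
fiber $F'=P\cup Q'$ has $Q'$ connected and satisfies
\[
 [F']=2[F],\qquad\chi(F')=2\chi(F)-2b .
\]
\item Suppose that $Q$ is connected, and let $\alpha$ be a properly embedded
arc in a page. Then $f'$ can be chosen so that the hole can be enlarged to give
a pencil with a hole $(W',D',f')$ with two further properties. The complement
of its page in $F'$ is connected. An ambient isotopy of $X$ takes $W'$ to $W$,
and takes the open book on $\partial W'$ to the positive stabilization along
$\alpha$ of the open book on $\partial W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify a neighborhood of a fiber with a region in the bundle $L$ of
Section~\ref{S:Example}, and replace $x/w$ there by a small copy of $\Phi$.

\smallskip
\noindent\textbf{Coordinates.}
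Choose a point of $\partial D$. In case (2), take the point whose page contains
$\alpha$. Let $U$ be a small round disk of regular values which touches $D$
from outside at this point only. After a M\"obius transformation we may assume
that $U=\{|t|\ge1\}$, that the common point is $t=1$, and that $0\notin D$.

Take $F$ to be the fiber over $\infty$. Near each base point choose complex
coordinates $(x,w)$ in which $f=x/w$. Away from the base points $f$ is a
trivial bundle over $U$. Choose a trivialization whose projection to $F$ is
$(x,w)\mapsto(x,0)$ near each base point. In particular this identifies the
fiber $P\cup Q$ over $1$ with $F$.

In case (2), extend $\alpha$ inside the connected surface $Q$ to an embedded
arc $\hat\alpha\subset F$ which joins two distinct base points and misses the
others. In case (1), let $\hat\alpha$ be any arc of this kind. Near each end we
take $\hat\alpha$ to run along the positive real $x$--axis.

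Choose an admissible map $p\colon\Sigma\to\CP^1$ of degree $b$, where $\Sigma$
has the same genus as $F$. There is an orientation preserving diffeomorphism
from $F$ to $\Sigma$ taking the base points to $p^{-1}(0)$ and $\hat\alpha$ to
$A$. We can adjust it so that $p$ agrees with the coordinate $x$ near each base
point. Use it to identify $F$ with $\Sigma$.

Now send the point of $f^{-1}(U)$ with projection $z\in F$ and value $t$ to the
vector $x(z)/t\in L_z$. Near a base point, with $L$ trivialized by $y$, this
agrees with the coordinates $(x,w)$. So we have identified a region of $X$ with
a region $\Omega\subset L$, preserving orientation, in such a way that $f=x/w$.
The region $\Omega$ contains $\{|w|\le|x|\}$, and also contains a neighborhood
of the zero section which is disjoint from $W$.

\smallskip
\noindent\textbf{The new map.}
For small $\epsilon>0$ the set $T=\{\rho\le2R\epsilon\}$ lies in that
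neighborhood. Define
\[
 f'(w)=\epsilon^{-1}\Phi(w/\epsilon)\ \text{ on }T,\qquad
 f'=f\ \text{ elsewhere}.
\]
The two formulas agree where $\rho\ge2R\epsilon$, so $f'$ is smooth away from
its base points. By property (1) of Section~\ref{S:Example}, there are $4b$
base points and the new critical points are positive.

The new critical values are those of $\Phi$ multiplied by $\epsilon^{-1}$. For
small $\epsilon$, the nonzero ones lie outside the unit disk. Since
$0\notin D$, none lies in $D$. So $(W,D,f')$ is a pencil with a hole.

Its fiber over $\infty$ is the union of two sections of $L$, so $[F']=2[F]$.
The old fiber over $1$ meets $T$ in $b$ small disks about the base points. By
property (3), with $\tau=\epsilon$, the new fiber over $1$ is obtained by
replacing these disks with a copy of $F$ minus $b$ disks. This gives the
formula for $\chi(F')$. The inserted surface is connected and is attached to
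every component of $Q$, so $Q'$ is connected. This proves (1).

\smallskip
\noindent\textbf{The vanishing cycle.}
By property (2), the only critical value of $f'$ on the segment
$\lambda=[1,\tau_0/\epsilon]$ is its right endpoint, and there is one critical
point over it. By property (4), a thimble over $\lambda$ is
\[
 \Delta=\{(z,w): z\in\hat\alpha,\ w>\epsilon,\ f'(z,w)\ge1\}.
\]
It lies in $\Omega$, since $f'\le x/w$ on it, and it contains no base point.

Let $c=\partial\Delta$. Outside $T$ the curve $c$ is given by $w=x$, so there
it is the copy of $\hat\alpha$ in the old fiber over $1$. Since $T$ misses $W$,
we have $c\cap P=\alpha$. Write $c=\alpha\cup\gamma$, where $\gamma$ is a
properly embedded arc in $Q'$. The arc $\gamma$ enters $T$ near one base point
and leaves near a different one. So it crosses one of the circles of
$Q'\cap\partial T$ exactly once, and therefore does not separate $Q'$.

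\smallskip
\noindent\textbf{Enlarging the hole.}
Let $B\subset Q'$ be a thin band with core $\gamma$ missing the base points,
and put $P'=P\cup B$. Using the product structure outside $W$ over $D$, add
$B\times D$ to $W$. This attaches a $1$--handle and enlarges the page to $P'$.

Next let $D'$ be the union of $D$ and a thin neighborhood of $\lambda$, with
corners rounded, containing just the one critical value. Over the closure of
$D'\setminus D$ we have a Lefschetz fibration with one vanishing cycle $c$.
This cycle lies in the interior of $P'$, and its thimble misses the base
points. So the fibration splits into a Lefschetz fibration with fiber $P'$ and
a product with fiber $F'\setminus\operatorname{int}P'$, the latter containing
the base points. Add the first piece to the hole and call the result $W'$.

Then $(W',D',f')$ is a pencil with a hole, and the complement of its page is
connected because $\gamma$ is nonseparating. The manifold $W'$ is obtained from
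$W$ by attaching a band to the page at the ends of $\alpha$, followed by a
positive Lefschetz handle along $\alpha\cup\gamma$. This is a positive
stabilization along $\alpha$. The two handles cancel, so $W'$ is $W$ with a
collar added, and shrinking the collar gives the required isotopy.
\end{proof}

\section{The main results}\label{S:Main}

\begin{proof}[Existence: Proof of Theorem~\ref{T:Existence}]
Put $q=-d(\s)$. Replace the given slack surface by the surface $F$ of
Theorem~\ref{T:Surface}, and form the pencil with a hole $(W,D,f)$ of
Section~\ref{S:Disk}. Theorem~\ref{T:Convex} gives a convex fibration $h$ on
$W$ with $q$ negative critical points. The open books induced by $f$ and $h$
support the same contact structure. By Theorem~\ref{T:Contact}(1), they become
isotopic after a sequence of positive stabilizations of each.

Realize the stabilizations of the second open book by stabilizing $h$. For the
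first, apply Theorem~\ref{T:Doubling}(1) once, to make the complement of the
page connected. Then apply Theorem~\ref{T:Doubling}(2) once for each
stabilization, each time using the ambient isotopy to return the hole to $W$.
The two open books are now isotopic, so we can fill the hole. This gives a
pencil $\hat f$ on $X$. Its negative critical points are the $q$ negative
critical points of $h$, and its fiber $\hat F$ lies in a positive multiple of
$[F]$.

It remains to identify $\s_{\hat f}$. Let $e\in H^2(X;\Z)$ be its difference
from $\s$. Then $e$ vanishes on $V$ by Theorem~\ref{T:Convex}. The formulas in
Theorem~\ref{T:Doubling}(1) show that each doubling multiplies $\delta_\s$ of
the fiber by $2$, so $\delta_\s(\hat F)=0$. By Lemma~\ref{L:Index}, also
$\delta_{\s_{\hat f}}(\hat F)=0$. Hence $\langle2e,\hat F\rangle=0$, and so
$\langle e,F\rangle=0$. By Theorem~\ref{T:Surface}(3), $e=0$.
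\end{proof}

\begin{proof}[Necessity: Proof of Theorem~\ref{T:Necessity}]
The first statement is Lemma~\ref{L:Index}. For the second we combine thimbles
of opposite signs into a compressing disk.

Choose a thimble $\Delta_-$ for a negative critical point, missing the base
points, with boundary $c_-$ on a fiber $F_1$. Choose two more fibers $F_2$ and
$F_3$ over points off the path covered by $\Delta_-$. Near each of the $b$ base
points, $F_1\cup F_2\cup F_3$ consists of three complex lines. In a small ball
about each base point, replace these lines by a Milnor fiber of the cubic
polynomial defining them. This Milnor fiber is a torus with three holes. We
obtain a connected surface $G$ in the class $3[F]$, with
\[
 \chi(G)=3\chi(F)-6b,\qquad G\cdot G=9b .
\]
Therefore $\delta_{\s_f}(G)=3\delta_{\s_f}(F)=0$.

A Morsification of the cubic in one of the balls gives a thimble $\Delta_+$ for
a positive critical point, whose boundary $c_+$ meets another vanishing cycle
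$c'$ of that Milnor fiber transversely once. The disks $\Delta_+$ and
$\Delta_-$ are disjoint and meet $G$ only in their boundaries. Their twistings
are $1$ and $-1$ in some order.

Choose an arc in $G$ from $c_+$ to $c_-$ with interior disjoint from both, and
a normal vector field to $G$ along it which points into the two disks at its
ends. Form the band sum of the disks along the arc, pushing the interior of the
band off $G$ by this field. Twistings add under band sum, so the result is a
compressing disk. Its boundary has algebraic intersection $\pm1$ with $c'$, so
it is nonseparating. Surgery on $G$ along this disk gives a connected surface
in the class $3[F]$ with $\delta_{\s_f}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Indefinite}]
We work in the unimodular lattice $H^2(X;\Z)/\text{torsion}$, identified with
its dual. The Chern classes of \spinc\ structures give exactly the
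characteristic vectors $c$. These satisfy $c^2\equiv\sigma\pmod8$, so
\[
 -d(\s)\equiv\tfrac12(\chi+\sigma)=1-b_1+b_2^+\pmod2 .
\]
With Lemma~\ref{L:Index}, this shows that the parity condition is necessary.

Now let $q\ge1$ have this parity, so that $n=2\chi+3\sigma-4q$ is congruent to
$\sigma$ modulo $8$. An indefinite unimodular lattice contains a primitive
vector $e$ with $e^2=0$. Every characteristic vector has even product with $e$,
and some vector has product $1$ with $e$. So there is a characteristic vector
$c_0$ with $c_0\cdot e=2$. Fix a connected surface $F$ with $F\cdot F>0$ and
$e\cdot F\neq0$.

If $b_2\ge3$, then $e^\perp/\Z e$ is a nonzero unimodular lattice, so there is
a vector $v$ with $v\cdot e=0$ and $v^2\neq0$. For integers $j$ and $k$ the
vector $c=c_0+2jv+2ke$ is characteristic, and
\[
 c^2=(c_0+2jv)^2+8k .
\]
For each $j$ there is thus a unique integer $k$ with $c^2=n$, and
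$k=-\frac12j^2v^2+O(j)$. For this $k$,
\[
 c\cdot F=-j^2\,v^2\,(e\cdot F)+O(j),
\]
which is unbounded. Take $j$ large and replace $c$ by $-c$ if necessary. Then
$c\cdot F<\chi(F)+F\cdot F$. So $F$ is slack for a \spinc\ structure with
$d=-q$, and Theorem~\ref{T:Existence} applies. The statement about the least
number now follows from Theorem~\ref{T:DG}.

If $b_2=2$, use $c=c_0+2ke$ with $c^2=n$. As $q$ tends to infinity so do $|k|$
and $|c\cdot F|$. So the same argument applies to all large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Definite}]
By Donaldson's diagonalization theorem \cite{Do87}, the intersection lattice
has an orthonormal basis $e_1,\dots,e_{b_2}$. The class of the given sphere $S$
has square $1$, so we may take it to be $e_1$. Choose $\s$ with
$c_1(\s)=e_1+\dots+e_{b_2}$ modulo torsion. Then
\[
 \delta_\s(S)=\tfrac12(2+1-1)=1,\qquad d(\s)=-(1-b_1+b_2)<0,
\]
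and Theorem~\ref{T:Existence} applies. If $Y$ is simply connected, then
$Y\#\CP^2$ either satisfies these hypotheses or is indefinite. In the second
case Theorem~\ref{T:Indefinite} applies.
\end{proof}

\end{document}
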